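# Optimal non-adaptive phase estimation for diamond spin magnetometry with weak readout

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weighting problem of the non-adaptive phase estimation algorithm (NAPEA) for weak readout and high confidence. Suppose that no sequence may exceed $M$ base periods, and that a completely unknown phase must be found to within $\pm\epsilon$ with failure probability $\delta$. The least total time is then $(4/v^2)(K+\cot\epsilon\cot K\epsilon)\ln(1/\delta)$ base periods to leading order, where $K=\min(M,\lfloor\pi/2\epsilon\rfloor)$ and $v^2$ is the readout efficiency. It is attained by Ramsey sequences whose lengths follow a truncated sine law, and no pre-programmed pulse sequence does better. For typical room-temperature photon counts, the leading terms of our upper and lower bounds differ by less than 22%. We also show that power-of-two schedules are strictly suboptimal, bound the gain available from feedback, and treat dephasing.

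## I. Introduction

The nitrogen-vacancy (NV) center in diamond can be prepared and read out optically at room temperature, which makes it a practical nanoscale magnetometer [1]. The field is inferred from the phase acquired during a Ramsey sequence. A long sequence is sensitive but ambiguous, while a short one is unambiguous but insensitive. Phase estimation algorithms (PEAs) combine several lengths to obtain both sensitivity and dynamic range.

The NAPEA of Higgins *et al.* [2] uses lengths that are powers of two. It was adapted to NV centers in Ref. [3] and demonstrated in Refs. [4,5]. Nusran and Dutt [6] optimized its weights and control phases by simulation, and found it preferable to the quantum PEA (QPEA) at realistic measurement fidelity. Later work added feedback [7], used the photon counts without thresholding [8], and proved upper bounds for power-of-two schedules [9,10].

The optimal dependence on precision and confidence is known up to constant factors [11]. For the related problem of amplitude estimation, this is also known at limited sequence length [12]. Recently, Erle and Koczor [12] compared several distributions of lengths numerically, and Labib [13] found numerically that ladders denser than powers of two perform better. Cramér–Rao bounds [14] give constants but do not account for the phase ambiguity. The exact confidence intervals of Ref. [15] assume a coherent many-level probe and an ideal measurement. To our knowledge, neither the best distribution of lengths nor the least total time has been determined for a non-adaptive single-qubit scheme.

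Here we determine both when one readout carries little information, as it does for an NV center at room temperature. With $t_{min}$ the base period, the least time is

$$
T\simeq\frac{4t_{min}}{v^2}\,\bigl(K+\cot\epsilon\,\cot K\epsilon\bigr)\ln\frac1\delta ,\tag{1}
$$

for every precision and every limit on the sequence length. We give (i) the optimal weights in closed form, (ii) a proof that four control phases suffice at every field, (iii) a matching lower bound that allows arbitrary coherent control, and (iv) comparisons with binary and adaptive PEAs. All results are analytic.

Section II sets out the measurement model and the figure of merit, and Section III describes the algorithm. Section IV contains the bounds, their proofs and their consequences. Section V summarizes the conclusions and their limitations.

## II. Diamond quantum magnetometry

We treat two NV levels as a qubit. During one base period the field $B$ applies $U=|0\rangle\langle0|+e^{-i\phi}|1\rangle\langle1|$, with $\phi=\gamma_eBt_{min}\in(-\pi,\pi]$.

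A *shot of depth $m$* applies $U$ $m$ times and ends with one readout of the qubit. Any $\phi$-independent operations may be inserted between the periods, including pulses, gates with ancillas, and noise. No quantum state is carried from one shot to the next.

The *signal* of a shot is $x=\langle\sigma_z\rangle$ just before readout. Each period multiplies the density matrix elements by $1$ or $e^{\pm i\phi}$. Hence $x=f(\phi)$ is a real trigonometric polynomial of degree at most $m$, with $|f|\le1$. A Ramsey shot with control phase $\Phi$ has

$$
f(\phi)=D_m\cos(m\phi-\Phi),\tag{2}
$$

where the nonincreasing factor $D_m\in(0,1]$ describes dephasing. Until Section IV E we take $D_m=1$ and represent the coherence time by a depth limit $m\le M$.

### A. Measurement fidelity

Let $p_0(y)$ and $p_1(y)$ be the distributions of the readout result $y$ in the two qubit states, and put $r=(p_0-p_1)/(p_0+p_1)$. A signal $x$ gives the distribution and Fisher information

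$$
Q_x=\tfrac{1+x}{2}p_0+\tfrac{1-x}{2}p_1=Q_0(1+xr),\qquad I(x)=\sum_y\frac{Q_0r^2}{1+xr}.\tag{3}
$$

The function $I$ is convex. We characterize the readout by

$$
v^2=I(0),\qquad J=\max_{|x|\le1}I(x)=\max\{I(1),I(-1)\},\qquad \rho=J/v^2\ge1,\tag{4}
$$

and assume $0<J<\infty$. *Weak readout* means $\rho\to1$. A symmetric binary readout of fidelity $f_d$ has $v=2f_d-1$ and $\rho=1/(1-v^2)$.

For Poisson counts with means $\alpha_0>\alpha_1$,

$$
J=\tfrac14\bigl[e^{(\alpha_0-\alpha_1)^2/\alpha_1}-1\bigr],\qquad \frac1{v^2}\le1+\frac{2(\alpha_0+\alpha_1)}{(\alpha_0-\alpha_1)^2}.\tag{5}
$$

The inequality is Cauchy–Schwarz applied to $\sum_yQ_0\,r\,(y-\langle y\rangle)=(\alpha_0-\alpha_1)/2$. The values $\alpha_0=0.010$ and $\alpha_1=0.007$ of Ref. [6] give $J\approx3.216\times10^{-4}$, $v^{-2}\le3779$ and $\rho<1.22$.

### B. Sensitivity and dynamic range

A protocol is *non-adaptive* if its list of shots, which may be random, is fixed before any result is seen. Its cost is the mean total depth $N$, so that $T=Nt_{min}$. We require

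$$
\Pr\bigl(|\phi_{est}-\phi|\ge\epsilon\bigr)\le\delta\quad\text{for every }\phi,
$$

with distances measured on the circle. Let $N_{min}$ be the infimum of $N$ over such protocols with depths at most $M$.

The field tolerance is $\epsilon_B=\epsilon/\gamma_et_{min}$ and the dynamic range is $\pi/\epsilon$. We define the sensitivity by

$$
\eta^2=\frac{\epsilon_B^2\,T}{2\ln(1/\delta)}.\tag{6}
$$

For Gaussian errors this tends to the usual product of variance and time as $\delta\to0$.

## III. Phase estimation method

For $0<\epsilon<\pi/2$ let $K=\min(M,\lfloor\pi/2\epsilon\rfloor)$. The *sine law* is the set of nonnegative weights

$$
\mu_m(\epsilon)=\frac{\sin2\epsilon\,\sin2m\epsilon}{2\sin^2K\epsilon}\quad(1\le m<K),\qquad
\mu_K(\epsilon)=\frac{\cos^2[(K-1)\epsilon]}{2\sin^2K\epsilon},\tag{7}
$$

with $\mu_m=0$ for $m>K$. We will show that its total depth $\sum_m m\mu_m$ equals

$$
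\Lambda(M,\epsilon)=\tfrac12\,(K+\cot\epsilon\,\cot K\epsilon).\tag{8}
$$

When the depth is unrestricted and $\epsilon$ is small, the weights trace one arch of a sine curve. A depth limit cuts the arch off and places extra weight on the longest sequence. These weights are repetition counts of separate shots, and should not be confused with the sine-shaped amplitudes of the optimal entangled probe [16].

Given $\epsilon\le\pi/4$ and a confidence parameter $L\ge4$, the algorithm has four steps.

1. Put $\epsilon_i=2^i\epsilon$, and let $i_{max}$ be the largest $i\ge0$ with $\epsilon_i<\pi/2$. Set
$$
\lambda_m=L\mu_m(\epsilon)+\sum_{i=1}^{i_{max}}\mu_m(\epsilon_i),\qquad n_m=\frac{8\lambda_m}{v^2D_m^2}.\tag{9}
$$
2. At each depth $m$, perform a Poisson number of Ramsey shots with mean $n_m$. Draw each control phase uniformly from $\{0,\pi/2,\pi,3\pi/2\}$, the QUAD set of Ref. [6].
3. Evaluate the likelihood of the raw results on a uniform grid of $\lceil24\pi\rho L/\epsilon\rceil$ phases, with spacing $h$. Call a grid point *undefeated* if its likelihood exceeds that of every grid point at distance at least $2\epsilon-h$.
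4. Output the midpoint of the shortest arc containing all undefeated points, or any value if there are none.

The second term of $\lambda_m$ cheaply suppresses distant aliases. Steps 3 and 4 form an estimator built from pairwise tests, an idea due to Le Cam and Birgé [17].

## IV. Results

**Theorem.** *Let $0<\epsilon\le\pi/4$, $0<\delta\le1/4$ and $1\le M\le\infty$. Put*

$$
L_-=\Bigl(\sqrt{2+\ln(1/4\delta)}-\sqrt2\Bigr)^2,
$$

*and let $L_+$ be the least $L\ge4$ with $900\rho Le^{-L}\le\delta$. Then*

$$
\frac{8\Lambda(M,\epsilon)}{J}\,L_-\;\le\;N_{min}\;\le\;\frac{8\Lambda(M,\epsilon)}{v^2}\,(L_++\pi).\tag{10}
$$

*The algorithm of Section III with $L=L_+$ achieves the upper bound. The lower bound holds for arbitrary shots, even if the failure probability is only averaged over a uniform $\phi$.*

Both $L_-$ and $L_++\pi$ are asymptotic to $\ln(1/\delta)$ as $\delta\to0$, and neither depends on $\epsilon$ or $M$. The ratio of the bounds therefore tends to $\rho$ uniformly in the dynamic range. For weak readout this gives Eq. (1).

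For small $\epsilon$, Eq. (1) reads

$$
T\simeq\frac{4\,(u+\cot u)}{v^2\gamma_e\epsilon_B}\ln\frac1\delta,\qquad u=K\epsilon .
$$

It interpolates between shot-noise scaling for $u\ll1$ and the Heisenberg-scaling value $2\pi\ln(1/\delta)/(v^2\gamma_e\epsilon_B)$ at $u=\pi/2$. Longer sequences bring no further gain.

### A. Optimal weighting scheme

For weak readout, the ability of a schedule to separate two phases a distance $\Delta$ apart is governed by $\psi(\Delta)=\sum_m\mu_m(1-\cos m\Delta)$. The following lemma shows that the sine law is the cheapest choice with $\psi\ge1$ at all distances of $2\epsilon$ or more.

**Lemma 1.** *Let $0<\epsilon<\pi/2$.*

*(a) The sine law has $\sum_m m\mu_m=\Lambda$, and $\psi(\Delta)\ge1$ for $2\epsilon\le|\Delta|\le\pi$. If $K=\lfloor\pi/2\epsilon\rfloor$, then $\sum_m\mu_m\le1$.*

*(b) There are finitely many $\Delta_k$ with $2\epsilon\le|\Delta_k|\le\pi$, and weights $\nu_k>0$ with $\sum_k\nu_k=\Lambda$, such that*

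$$
H(m):=\sum_k\nu_k(1-\cos m\Delta_k)\le m\qquad\text{for all integers }0\le m\le M.\tag{11}
$$

*Proof of (a).* Write $a=\cos[(K-1)\epsilon]$, $b=\cos[(K+1)\epsilon]$ and $\theta=2\epsilon$. Then

$$
a-b=2\sin\epsilon\sin K\epsilon>0,\qquad a+b=2\cos\epsilon\cos K\epsilon\ge0 .
$$

Thus $\xi:=\cot\epsilon\cot K\epsilon=(a+b)/(a-b)$. If $K=\lfloor\pi/2\epsilon\rfloor$, then $b\le0$ and $\xi\le1$.

Since $\sin\theta\sin m\theta=\cos^2[(m-1)\epsilon]-\cos^2[(m+1)\epsilon]$, summation gives

$$
2\sin^2K\epsilon\sum_m\mu_m=\sin^2K\epsilon+\cos^2\epsilon=2\sin^2K\epsilon+ab,
$$

$$
2\sin^2K\epsilon\sum_m m\mu_m=1+2\sum_{j=1}^{K-1}\cos^2j\epsilon-(K-1)\cos^2K\epsilon=(K+\xi)\sin^2K\epsilon .
$$

These prove the two claims about sums. Using $a^2=b^2+\sin\theta\sin K\theta$, we also have

$$
2\sin^2K\epsilon\,[\psi(\Delta)-1]=ab-b^2\cos K\Delta-\sin\theta\sum_{m=1}^K\sin m\theta\cos m\Delta .
$$

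Multiply by $\cos\theta-\cos\Delta$ and insert the telescoping identity

$$
2(\cos\theta-\cos\Delta)\sum_{m=1}^K\sin m\theta\cos m\Delta=\sin[(K+1)\theta]\cos K\Delta-\sin K\theta\cos[(K+1)\Delta]-\sin\theta .
$$

Because $a^2+b^2-2ab\cos\theta=\sin^2\theta$ and $b\cos\theta+\sin\theta\sin[(K+1)\epsilon]=a$, the product is

$$
\tfrac{a^2+b^2}2-ab\cos\Delta+\tfrac{b^2}2\cos[(K-1)\Delta]-ab\cos K\Delta+\tfrac{a^2}2\cos[(K+1)\Delta].
$$

This expression is a perfect square, and we obtain

$$
\psi(\Delta)=1+\frac{R(\Delta)^2}{2\sin^2K\epsilon\,(\cos2\epsilon-\cos\Delta)},\qquad
R(\Delta)=a\cos\tfrac{(K+1)\Delta}2-b\cos\tfrac{(K-1)\Delta}2 .\tag{12}
$$

Hence $\psi\ge1$ for $2\epsilon\le|\Delta|\le\pi$. Moreover $\psi=1$ at every zero of $R$. This includes $\Delta=\pm2\epsilon$, where the denominator has only a simple zero.

*Proof of (b).* Consider the finite Blaschke product

$$
\beta(z)=z^K\,\frac{az-b}{a-bz},
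$$

which reduces to $z^K$ if $a+b=0$. Let $z_k=e^{i\Delta_k}$ be the solutions of $\beta(z)=-1$. Clearing the denominator shows that $R(\Delta_k)=0$, so $\psi(\Delta_k)=1$.

For $|\Delta|<\pi$, the argument of $\beta(e^{i\Delta})$ is $K\Delta+2\arctan[\xi\tan(\Delta/2)]$. It is odd and increasing, and equals $\pi$ at $\Delta=2\epsilon$. Therefore all $|\Delta_k|\ge2\epsilon$.

The rational function $(1-\beta)/(1+\beta)$ has positive real part in the unit disk. On the circle it is purely imaginary, apart from simple poles at the $z_k$. Its Herglotz representation is therefore

$$
\frac{1-\beta(z)}{1+\beta(z)}=\sum_kw_k\frac{z_k+z}{z_k-z},\qquad w_k>0 .
$$

The left side is $1+O(z^K)$. Comparing Taylor coefficients gives $\sum_kw_k=1$ and $\sum_kw_ke^{ij\Delta_k}=0$ for $0<|j|<K$.

Set $\nu_k=w_k/(1-\cos\Delta_k)$. Fejér's identity

$$
\frac{1-\cos m\Delta}{1-\cos\Delta}=\sum_{|j|<m}(m-|j|)e^{ij\Delta}
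$$

gives $H(m)=m$ for $0\le m\le K$. It follows that

$$
\sum_k\nu_k=\sum_k\nu_k\psi(\Delta_k)=\sum_m\mu_mH(m)=\Lambda .
$$

Finally, if $K<m\le M$, then $K=\lfloor\pi/2\epsilon\rfloor$, so $H(m)\le2\Lambda=K+\xi\le m$. ∎

The nodes $z_k$ form a Szegő quadrature rule [18]. For $K\epsilon=\pi/2$ and $\epsilon\to0$, the function $1-\psi$ tends to $\cos^2(\pi t/2)/(1-t^2)$ with $t=\Delta/2\epsilon$. This is the extremal function of Logan's problem for positive definite functions [19], and certifying such extremals by quadrature is an established method [20]. Logan's problem concerns the bandwidth, whereas the cost here is the first moment.

### B. Control phases and the failure probability

We now prove the upper bound in Eq. (10). The factors $D_m$ are kept for later use.

*Cost.* Put $G(\epsilon)=\max\{1/\epsilon,\,1/(M\epsilon^2)\}$. From

$$
1\le\psi(2\epsilon)=2\sum_m\mu_m\sin^2m\epsilon\le2\Lambda\,\epsilon\min(1,M\epsilon)
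$$

we get $\Lambda\ge G/2$. Conversely, $\Lambda\le\pi G/2$. For $K=M$ this follows from $\cot t\le1/t$, and for $K<M$ from $\Lambda\le(K+1)/2\le K$.

Since $G(2^i\epsilon)\le2^{-i}G(\epsilon)$, we have $\sum_{i\ge1}\Lambda(M,\epsilon_i)\le\pi\Lambda(M,\epsilon)$. All depths used are at most $K$, so

$$
\sum_mm\lambda_m\le(L+\pi)\Lambda,\qquad N\le\frac{8(L+\pi)\Lambda}{v^2D_K^2}.\tag{13}
$$

*Separation.* Define

$$
X(\Delta)=\sum_m\lambda_m(1-\cos m\Delta),\qquad W=\tfrac12\sum_m\lambda_mm^2 .
$$

By Lemma 1(a), $X(\Delta)\ge L+i$ whenever $2^{i+1}\epsilon\le|\Delta|\le\pi$ and $0\le i\le i_{max}$. The function $\sqrt X$ is the norm of the vector with components $\sqrt{\lambda_m/2}\,(1-e^{im\Delta})$, so it is Lipschitz with constant $\sqrt W$.

Now $\epsilon^2K\Lambda\le(1+\pi^2/4)/2$. With Eq. (13) and $L\ge4$, this gives $\epsilon^2W\le2L$. Since $h\le\epsilon/(12\rho L)$,

$$
s:=\rho h\sqrt W\le\frac1{8\sqrt L}.\tag{14}
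$$

*One rival.* Let $g$ be the grid point nearest to $\phi$, and let $g'$ be a grid point at distance $\Delta$ from $g$. By Markov's inequality, the probability that $g'$ is at least as likely as $g$ is bounded by the mean square root of their likelihood ratio.

Let a given shot have signals $\tilde x,x,x'$ at $\phi,g,g'$, and put $\bar x=(x+x')/2$. Since $\sum_yQ_0r=0$, it contributes the factor

$$
\begin{aligned}
\sum_yQ_{\tilde x}\sqrt{\frac{Q_{x'}}{Q_x}}
&=\sum_y\sqrt{Q_xQ_{x'}}+(\tilde x-x)\sum_yQ_0r\Bigl(\sqrt{\frac{Q_{x'}}{Q_x}}-1\Bigr)\\
&\le1-\tfrac18(x-x')^2I(\bar x)+J\,|\tilde x-x|\,|x-x'| .
\end{aligned}\tag{15}
$$

In the first sum we used $\sqrt{A^2-C^2}\le A-C^2/2A$, with $A=1+\bar xr$ and $C=(x-x')r/2$. In the second we used $|\sqrt t-1|\le|t-1|$.

We next average over the four control phases. Adding $\pi$ to $\Phi$ reverses all signals, and $I(\bar x)+I(-\bar x)\ge2v^2$ by convexity. The mean of $(x-x')^2$ is $D_m^2(1-\cos m\Delta)$, whatever the value of $g$. Also $|\tilde x-x|\le D_mmh/2$. The averaged factor is thus at most

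$$
1-D_m^2\Bigl[\tfrac18v^2(1-\cos m\Delta)-\tfrac12Jmh\sqrt{1-\cos m\Delta}\Bigr].
$$

A Poisson number, with mean $n$, of independent factors with mean $1-c$ has mean product $e^{-nc}$. Using Eq. (9), Cauchy–Schwarz and $4\sqrt2<6$, we obtain

$$
\Pr(g'\text{ is at least as likely as }g)\le\exp\bigl[-X(\Delta)+6s\sqrt{X(\Delta)}\bigr].\tag{16}
$$

*All rivals.* Every grid point at distance at least $2\epsilon-h$ from $g$ lies in one of the classes

$$
2^{i+1}\epsilon-h\le\Delta\le2^{i+2}\epsilon,\qquad 0\le i\le i_{max}.
$$

Class $i$ contains at most $2^{i+2}(\epsilon/h+1)\le52\rho L\,2^i$ points, and on it $\sqrt X\ge\sqrt{L+i}-s$. The function $t^2-6st$ increases for $t\ge3s$, so Eq. (14) gives

$$
X-6s\sqrt X\ge L+i-8s\sqrt{L+i}\ge L+i-\sqrt{1+i/L}\ge L-1+\tfrac78i .
$$

By the union bound, $g$ fails to be undefeated with probability at most

$$
\frac{52\rho L\,e^{1-L}}{1-2e^{-7/8}}<900\rho Le^{-L}.
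$$

Any two undefeated points are less than $2\epsilon-h<\pi/2$ apart, so all of them lie in an arc shorter than $2\epsilon-h$. If $g$ is among them, the error is less than $(\epsilon-h/2)+h/2=\epsilon$. Together with Eq. (13), this proves the upper bound. ∎

Randomness is not essential. One may instead round each $n_m$ up to a multiple of four and cycle through the control phases. The arithmetic–geometric mean inequality then gives Eq. (16) for the rounded weights. Rounding adds at most $2K(K+1)$ to $N$, and for fixed $\epsilon$ the remaining estimates hold once $L$ is large.

### C. Limit imposed by the measurement fidelity

The lower bound starts from a two-point estimate that also applies with feedback.

**Lemma 2.** *Let $\phi$ and $\phi'$ be at least $2\epsilon$ apart, and let shot $j$ have signals $x_j$ and $x_j'$ at these phases. The shots may depend on earlier results. If $\frac J8\sum_j(x_j-x_j')^2\le E$ for every history, then the two failure probabilities sum to at least $\frac12\exp(-E-2\sqrt{2E})$.*

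*Proof.* Let $\bar P$ be the law of the record when every shot is given the signal $\bar x_j=(x_j+x_j')/2$. Under $\bar P$, the quantity $Z=\ln(\bar P/P_\phi)$ is a sum of increments $\ln(Q_{\bar x}/Q_x)$. Each has conditional mean

$$
\int_x^{\bar x}(\bar x-t)I(t)\,dt\le\tfrac J8(x-x')^2 .
$$

The inequality $|\ln(A/C)|\le|A-C|/\sqrt{AC}$ bounds its conditional second moment by

$$
(\bar x-x)^2I(x)\le\tfrac J4(x-x')^2 .
$$

So $Z$ is at most $E$ plus a martingale of variance at most $2E$. With $\tau=E+2\sqrt{2E}$, Chebyshev's inequality gives $\bar P(Z>\tau)\le1/4$. Hence

$$
P_\phi(\mathcal F)\ge e^{-\tau}\bigl[\bar P(\mathcal F)-\tfrac14\bigr]
$$

for every event $\mathcal F$, and the same holds for $\phi'$. Every estimate fails for at least one of the two phases, so adding the two inequalities proves the claim. ∎

To handle arbitrary pulses we use the Bernstein–Szegő inequality [21]. It states that a real trigonometric polynomial of degree at most $m$ with $|f|\le1$ satisfies

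$$
f'(\phi)^2+m^2f(\phi)^2\le m^2 .\tag{17}
$$

Let $\hat f_l$ be the Fourier coefficients of $f$. Averaging Eq. (17) over $\phi$ and using $2m|l|\le l^2+m^2$ gives $2\sum_l|l||\hat f_l|^2\le m$. Lemma 1(b) then yields, for every shot of depth $m\le M$,

$$
\sum_k\nu_k\bigl\langle[f(\phi+\Delta_k)-f(\phi)]^2\bigr\rangle_\phi=2\sum_lH(|l|)\,|\hat f_l|^2\le m .\tag{18}
$$

Now take any non-adaptive protocol. Draw its list of shots, draw $\phi$ uniformly, and put $\phi'=\phi+\Delta_k$ with probability $\nu_k/\Lambda$. Then $\phi'$ is also uniform. By Eq. (18), the quantity $E=\frac J8\sum_j(x_j-x_j')^2$ has mean

$$
\bar E\le\frac{JN}{8\Lambda}.
$$

The function $\exp(-E-2\sqrt{2E})$ is convex. Lemma 2 and Jensen's inequality therefore give

$$
4\delta\ge\exp\bigl(-\bar E-2\sqrt{2\bar E}\bigr),
$$

which is equivalent to $\bar E\ge L_-$. This proves the lower bound and completes the proof of the theorem. ∎

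For Ramsey shots, the average of $(x-x')^2$ over $\phi$ is $D_m^2(1-\cos m\Delta)$ for any control phase. The same argument thus constrains every valid Ramsey schedule with mean shot numbers $n_m$. For any finite set of distances $\Delta_k\in[2\epsilon,\pi]$ and any weights $\nu_k\ge0$,

$$
\sum_mn_mD_m^2\sum_k\nu_k(1-\cos m\Delta_k)\ge\frac{8L_-}J\sum_k\nu_k .\tag{19}
$$

### D. Comparison with binary and adaptive PEAs

The ratios in this section refer to the leading terms as $\delta\to0$. The first three comparisons concern Ramsey schedules with depths $2^j$ and arbitrary control phases.

*Number of readouts.* In Eq. (19) take unit weights at the $\lfloor\log_2(\pi/\epsilon)\rfloor$ distances $\Delta_k=\pi2^{-k}\ge2\epsilon$, $k\ge0$. For $m=2^j$ the inner sum is at most $2+1+\pi^2/24<3.42$. Every binary schedule therefore needs

$$
\sum_mn_m\ge\frac{8L_-}J\,\frac{\lfloor\log_2(\pi/\epsilon)\rfloor}{3.42}.
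$$

With unrestricted depth, Lemma 1(a) shows that the sine law uses at most $8(L_++i_{max})/v^2$ shots on average. Its leading term does not grow with the dynamic range. At a dynamic range of $10^5$ and $\rho<1.22$, any binary schedule needs more than 3.8 times as many readouts.

*Time at unrestricted depth.* Let $\epsilon=\pi/2K$ with $K\ge4$ a power of two, so that $\Lambda=K/2$. Take weight $K/2$ at $2\epsilon$ and weight $(\sqrt2-1)K/8$ at $8\epsilon$. With $t=\pi m/K$, the inner sum in Eq. (19) is at most $m$ provided that

$$
\tfrac12(1-\cos t)+\tfrac{\sqrt2-1}8(1-\cos4t)\le t/\pi .
$$

Equality holds at $t=\pi/4,\pi/2,\pi$, and the left side vanishes at multiples of $2\pi$. For $t\le\pi/8$ it is at most $0.67t^2<t/\pi$. The weights sum to more than $1.10\Lambda$, so every binary schedule takes more than $1.10/\rho$ times as long as the sine law.

*Time at limited depth.* The linear weighting of Refs. [2,6] makes $n_m$ nonincreasing on the depths $1,2,4,\dots,M$. Then $\sum_mn_mm^2\le N(2M+1)/3$. Equation (19) with the single distance $2\epsilon$ gives

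$$
N\ge\frac{8L_-}J\,\frac3{2(2M+1)\epsilon^2}.
$$

For $M\epsilon\le\pi/2$, the sine law has

$$
\Lambda\le\frac{1+M^2\epsilon^2}{2M\epsilon^2}.\tag{20}
$$

For large $M$ and $M\epsilon\to0$, the linear weighting therefore takes at least $1.5/\rho$ times as long.

*Feedback.* Consider any adaptive protocol whose total depth never exceeds $N$, such as the QPEA. By Eq. (17), $\arccos f$ is Lipschitz with constant $m$, so

$$
|f(\phi+2\epsilon)-f(\phi)|\le2\sin\min(m\epsilon,\pi/2).
$$

Lemma 2 then gives

$$
N\ge\frac{2L_-}{J\epsilon\sigma},\qquad\sigma=\max_{0<t\le M\epsilon}\frac{\sin^2\min(t,\pi/2)}t .
$$

With $u=K\epsilon$, the cost of the sine law exceeds this by a factor of at most $2\rho\sigma(u+\cot u)$.

The function defining $\sigma$ rises until $t_0\approx1.166$ and then falls, while $u+\cot u$ decreases. If $\epsilon\le\pi/8$, then $u<t_0$ can occur only when $K=M$. So with $w=2\min(u,t_0)$, for which $w^2<5.44$,

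$$
2\sigma(u+\cot u)\le1-\cos w+\frac{2\sin w}w\le2+\frac{w^2}6-\frac{w^4}{40}+\frac{w^6}{1008}<2.4 .
$$

For $\epsilon\le\pi/8$, feedback with a fixed time budget can thus save at most a factor $2.4\rho$ in time.

### E. Field sensitivity with dephasing

We now restore $D_m$. Let $M_*$ maximize $mD_m^2$, and write $D_*=D_{M_*}$ and $t_*=M_*t_{min}$. We run the algorithm with $M=M_*$, so that its cost is bounded by Eq. (13).

For comparison, every non-adaptive Ramsey schedule of any depth obeys

$$
N\ge\frac{8L_-}J\max\Bigl\{\Lambda(\infty,\epsilon),\;\frac1{2\epsilon^2M_*D_*^2}\Bigr\}.\tag{21}
$$

The first entry comes from the theorem, whose lower bound allows noise. The second comes from Eq. (19) with the single distance $2\epsilon$.

By Eq. (20), the leading cost of the sine law exceeds this bound by a factor of at most $\rho(1+M_*^2\epsilon^2)$ when $M_*\epsilon\le\pi/2$. Otherwise the factor is at most $\rho/D_K^2$. For weak readout, the sine law therefore remains asymptotically optimal among Ramsey schedules in both the dephasing-limited and the Heisenberg regimes.

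Take Gaussian decay, $D_m=\exp[-(mt_{min}/T_2^*)^2]$, with $M_*=T_2^*/2t_{min}$ an integer. Then $D_*^{-2}=\sqrt e$, and for $\epsilon\le0.2$ the factor never exceeds $2\rho$. The bounds just given leave only the range $1<M_*\epsilon\le\pi/2$. There the first entry of Eq. (21) bounds the factor by

$$
\rho\sqrt e\,\frac{1+\cot1}{\pi/2-\epsilon}<2\rho .
$$

For $M_*\epsilon\le\pi/2$ and $\delta\to0$, the sensitivity (6) of the sine law satisfies

$$
\frac2{\gamma_e^2\,J\,t_*D_*^2}\le\eta^2\le\frac{2(1+M_*^2\epsilon^2)}{\gamma_e^2\,v^2\,t_*D_*^2},\tag{22}
$$

and no non-adaptive Ramsey schedule can go below the left side.

As an example, take $t_{min}=20$ ns, $T_2^*=1200$ ns and the photon counts of Ref. [6], with $\gamma_e=2\pi\times28$ GHz/T. For $\epsilon=0.01$, the field is found to $\pm2.8\ \mu$T anywhere within $\pm0.89$ mT. Equation (22) gives

$$
0.55\le\eta^2\le0.74\ \mu\mathrm T^2/\mathrm{Hz}.
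$$

The best simulated NAPEA of Ref. [6] reached $1.58\ \mu\mathrm T^2/\mathrm{Hz}$. That value is based on the variance and on thresholded counts, so this numerical comparison is only indicative.

## V. Conclusion

We have found the optimal non-adaptive PEA for weak readout at high confidence. Its sequence lengths follow the truncated sine law (7), it needs only four control phases, and its cost is given by Eq. (1) at every precision and depth limit. Arbitrary pulses and ancillas within a shot cannot lower the leading term. Power-of-two schedules need more time, and their number of readouts carries an extra factor logarithmic in the dynamic range.

The result has three limitations. The leading constant is exact only as $\rho\to1$, so the optimum for high-fidelity single-shot readout remains open. The lower-order terms in Eq. (10) have not been optimized and are sizable at ordinary confidence levels. With gradual dephasing, we have located the optimum between the two limiting regimes only to within a factor $2\rho$.
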